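\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{mathtools}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Eigenvalues in Representations of Classical Groups]{On the Eigenvalues of Elements of Arbitrary Order\\in Representations of Finite Classical Groups}
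\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Tiep and Zalesskii asked for the elements $g$ and irreducible representations $\Phi$ of a finite group such that the minimal polynomial of $\Phi(g)$ has degree less than the order of $g$ modulo the center. We answer this for all elements and all complex non-Weil representations of the unitary, symplectic, orthogonal and spin groups of sufficiently large rank, over every finite field. Earlier results for these groups concern elements of prime power order. There is exactly one family of examples, and it lives in symplectic groups over fields of odd prime order. The proof adapts Swanson's use of normalized character estimates for the long cycle in $S_n$, and it also bounds multiplicities from below. Along the way we estimate characters of small degree by an argument valid in every characteristic.
\end{abstract}

\maketitle

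\section{Introduction}
\label{sec:intro}

Ordinary character theory and the geometry of the finite classical groups will be used freely; see \cite{isaacs} and \cite{kl}. All representations are complex.

Let $\Phi$ be an irreducible representation of a finite group $G$, with character $\chi$. For $g \in G$, let $\deg \Phi(g)$ be the degree of the minimal polynomial of $\Phi(g)$, and let $o(g)$ be the order of $g$ modulo $Z(G)$. For any character we write $\hat\chi \coloneqq \chi/\chi(1)$. If $A$ is an abelian subgroup containing $Z(G)$, call a linear character $\theta$ of $A$ \textit{admissible} if it agrees with $\hat\chi$ on $Z(G)$. This paper is about the multiplicities
  \[ a_{\chi,\theta} \coloneqq \langle \chi|_A, \theta \rangle. \]
When $A = \langle g \rangle Z(G)$ there are $o(g)$ admissible characters, and $a_{\chi,\theta}$ is the multiplicity of $\theta(g)$ as an eigenvalue of $\Phi(g)$. Thus $\deg\Phi(g) \leq o(g)$, with equality exactly when all these multiplicities are positive. For the long cycle, Swanson determined the vanishing multiplicities, and in particular proved the following.

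\begin{theorem}[\cite{swanson}]
  \label{thm:swanson}
  Every $n$th root of unity is an eigenvalue of an $n$-cycle on the Specht module $S^\lambda$, unless $\lambda$ or its transpose is $(n)$, $(n-1,1)$, $(2,2)$ or $(3,3)$.
\end{theorem}

The general question, which goes back to the Hall--Higman theorem, was formulated by Tiep and Zalesskii.

\begin{problem}[\cite{tz08}]
  \label{prob:tz}
  Find the possible values of $\deg\Phi(g)$, and the triples $(G,\Phi,g)$ with $\deg\Phi(g) < o(g)$.
\end{problem}

\begin{remark}
  Theorem \ref{thm:swanson} was extended to further permutations by Velmurugan \cite{velmurugan}, to all permutations by Staroletov \cite{staroletov}, and to the double covers of $S_n$ and $A_n$ by Prasad--Velmurugan--Staroletov \cite{pvs}. The problem is recorded in \cite[\S8]{pvs} as open for all other quasisimple groups.

  For classical groups, the general results we know of assume that $o(g)$ is a prime power. Unipotent elements and other elements of parabolic subgroups were studied by Di Martino--Zalesskii \cite{dz01, dz08}. For semisimple $g$ with $o(g) = \ell^a$ and $\ell$ prime, Tiep--Zalesskii \cite{tz08} proved $\deg\Phi(g) \geq \ell^{a-1}(\ell-1)$ with listed exceptions; see also \cite{tz25}. Unlike the present paper, these works cover small ranks and cross-characteristic modular representations.
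\end{remark}

From now on $q$ is a power of a prime $p$, and $V$ is an $n$-dimensional unitary, symplectic or orthogonal space over $F$. Here $F = \bF_{q^2}$ in the unitary case and $F = \bF_q$ otherwise, and $Q \coloneqq |F|$. The Hermitian, alternating or polar form $B$ on $V$ is non-degenerate. Let $I$ be the full isometry group, $Z$ its group of scalars, and $G_0$ the subgroup $\SU(V)$, $\Sp(V)$ or $\Omega(V)$. Let $G$ be either $G_0$ or, in the orthogonal case with $q$ odd, $\Spin(V)$. The phrase ``$n$ is large'' always refers to a bound independent of $q$.

The permutation character of $I$ on $V$ is $\tau(h) \coloneqq Q^{\dim\ker(h-1)}$. In the unitary and symplectic cases $I$ also has the character
  \[ \zeta(h) \coloneqq q^n(-q)^{-\rk(h-1)}, \]
and in the symplectic case with $q$ odd it has two reducible Weil characters $\omega, \omega^*$ of degree $q^{n/2}$ \cite{gerardin}. By the \textit{Weil representations} we mean the irreducible constituents of $\zeta$ for $\SU(V)$, and those of $\omega$ and $\omega^*$ for $\Sp(V)$ with $q$ odd. The remaining groups have none.

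\begin{definition}
  \label{def:exceptional}
  Let $q = p$ be an odd prime. An element $g \in \Sp(V)$ is \textit{exceptional} if $g$ or $-g$ is an orthogonal sum $u \oplus t$, where
  \begin{itemize}
    \item $u$ is a single unipotent Jordan block, of size $2$, or of size $4$ with $p=3$;
    \item $t$ is semisimple and some power of $t$ is $-1$.
  \end{itemize}
  We then put $w_g \coloneqq (-u) \oplus 1$. It lies in $\langle g \rangle Z$, and its order $|w_g|$ is $2p$ or $18$ according to the size of $u$.
\end{definition}

Our main result solves Problem \ref{prob:tz} in large rank for every representation of these groups other than the Weil representations.

\begin{theorem}
  \label{thm:main}
  There is an absolute constant $n_0$ such that the following holds for all $n \geq n_0$ and all $q$. Let $\Phi$ be a non-trivial irreducible representation of $G$ which is not a Weil representation, and let $g \in G$. Then
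    \[ \deg\Phi(g) = o(g), \]
  except when $G = \Sp_n(p)$ with $p$ an odd prime, $\Phi$ is a constituent of $\zeta$, and $g$ is exceptional. In that case the missing eigenvalues are the $\theta(g)$ with $\theta$ admissible and $\theta(w_g) = -1$, and
    \[ \deg\Phi(g) = \left(1 - \frac{1}{|w_g|}\right) o(g). \]
\end{theorem}

In particular there are no exceptions for orthogonal groups, spin groups, or symplectic groups in characteristic $2$. An exceptional element has $2p \mid o(g)$, so the exceptions are invisible to elements of prime power order. The Weil characters are known in closed form, and we return to them in Section \ref{sec:weil}. We have not computed $n_0$, and we prove nothing for $n < n_0$.

Most of Theorem \ref{thm:main} follows from a quantitative statement about a larger class of subgroups. Call an abelian group $A$ with $Z(G) \leq A \leq G$ \textit{polynomial} if its elements act on $V$ as polynomials in a single element of $I$. Every $\langle g \rangle Z(G)$ is polynomial. The \textit{basic} characters of $I$ are the trivial character and those of $\zeta, \omega, \omega^*$ which were defined above for $V$.

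\begin{theorem}
  \label{thm:mult}
  Let $n$ be large, and let $\chi$ be an irreducible character of $G$ which is not a constituent of a basic character. For every polynomial subgroup $A$ and every admissible $\theta$,
    \[ \frac{a_{\chi,\theta}}{\chi(1)} \geq \frac{1}{5n^2\,|A:Z(G)|}. \]
\end{theorem}

Sundaram \cite{sundaram} used Swanson's work to find the conjugacy classes of $S_n$ whose permutation modules contain every irreducible. For the conjugation action of a simple group of Lie type on the whole group, see \cite{hstz}. We obtain the following orthogonal counterpart.

\begin{corollary}
  \label{cor:global}
  Let $n$ be large and let $g \in \Omega(V)$ have minimal polynomial of degree $n$ on $V$. If $q$ is odd, assume $g$ is not conjugate to $-g$. Then every irreducible representation of $\mathrm{P}\Omega(V)$ occurs in the conjugation action on the class of the image of $g$.
\end{corollary}

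The plan of the proof is taken from \cite{swanson}. One isolates the identity term in the formula
\begin{equation}
  \label{eq:formula}
  |A:Z(G)|\,\frac{a_{\chi,\theta}}{\chi(1)} = 1 + \sum_{1 \neq h \in A/Z(G)} \hat\chi(h)\overline{\theta(h)},
\end{equation}
bounds the other terms by a negative power of $\chi(1)$, and treats the characters of small degree separately. Swanson used a bound of Fomin--Lulov \cite{fl}. We use a theorem of Larsen and Tiep, stated in terms of the \textit{support} $\supp(h) \coloneqq \min_{\lambda \in \overline{F}} \rk(h - \lambda)$ of $h$ acting on $V$.

\begin{theorem}[{\cite[Theorem~5.5]{lt1}}]
  \label{thm:lt}
  There is an absolute constant $\sigma > 0$ such that, for $n$ large, every irreducible character $\chi$ of $G$ and every $h \in G$ satisfy
    \[ |\hat\chi(h)| \leq \chi(1)^{-\sigma \supp(h)/n}. \]
\end{theorem}

For characters of large degree this leads to equidistribution.

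\begin{theorem}
  \label{thm:dist}
  Let $n$ be large and let $\chi$ be irreducible with $\chi(1) \geq Q^{8n/\sigma}$. For every polynomial subgroup $A$ and every admissible $\theta$,
    \[ \left| |A:Z(G)|\,\frac{a_{\chi,\theta}}{\chi(1)} - 1 \right| \leq 2Q^4\chi(1)^{-\sigma/n} \leq \frac18. \]
\end{theorem}

Most of the work concerns the remaining characters. There are too many to check by hand, and the identity term in \eqref{eq:formula} can be cancelled completely. We therefore replace it by a different main term, computed from an explicit reducible character.

Call $\Xi = \eta\tau^j$ \textit{standard} if $\eta$ is basic and $j \geq 0$. Its \textit{size} is the integer $m$ with $\Xi(1) = Q^{mn/2}$. An irreducible character of $G_0$ is \textit{new} in $\Xi$ if it occurs in $\Xi$ and, when $j \geq 1$, does not occur in $\eta\tau^{j-1}$.

\begin{theorem}
  \label{thm:estimate}
  For each $m$ there is a constant $K$ such that the following holds when $n$ is large in terms of $m$. Let $\chi$ be new in a standard character $\Xi$ of size $m$. Then $\chi(1) \geq Q^{-K}\Xi(1)$, and $\chi$ extends to a constituent of $\Xi$ on $I$ such that, for all $h \in I$,
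  \begin{align}
    |\hat\chi(h)| &\leq Q^{K - m\supp(h)/2}, \label{eq:upper} \\
    |\hat\chi(h) - \hat\Xi(h)| &\leq Q^{K - (n - m\rk(h-1))/2}. \label{eq:approx}
  \end{align}
\end{theorem}

Estimates like \eqref{eq:approx} are due to Larsen--Tiep \cite{lt2} for linear and unitary groups and for orthogonal groups in odd characteristic. They use Deligne--Lusztig theory and Howe duality, and they note that symplectic groups can be treated similarly. We need characteristic $2$ as well, so we give a direct proof. It is modeled on Howe's study of the Weil representation through its commuting algebra; see \cite{howe, gh} and also \cite{mg}.

Section \ref{sec:background} collects what we need about character levels and Heisenberg groups. Section \ref{sec:formula} counts elements by support, proves Theorem \ref{thm:dist}, and finds the new main term. Section \ref{sec:proofs} deduces Theorems \ref{thm:main} and \ref{thm:mult}. Theorem \ref{thm:estimate} is proved in Section \ref{sec:estimate}, using only Section \ref{sec:background}. Section \ref{sec:weil} comments on the cases left aside.

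\section{Background}
\label{sec:background}

Guralnick--Larsen--Tiep define the \textit{level} of an irreducible character of $G_0$ as the least $\ell$ for which it occurs in $\Theta^\ell$. Here $\Theta$ is $\zeta$ in the unitary case, $\omega + \omega^*$ in the symplectic case with $q$ odd, $\tau + \zeta$ in the symplectic case with $q$ even, and $\tau$ in the orthogonal case \cite[Definition~3.2, Lemma~3.3]{glt2}. We use their lower bounds on degrees only in the following form.

\begin{theorem}[{\cite[Theorem~1.3]{glt1}, \cite[Theorem~1.5, Lemma~3.4]{glt2}}]
  \label{thm:glt}
  For every $C$ there is an $L$ such that, for $n$ large in terms of $C$, each irreducible character of $G_0$ of degree at most $Q^{Cn}$ has level at most $L$.
\end{theorem}

We have $\zeta^2 = \tau$ in the unitary case and $\zeta^2 = \tau^2$ in the symplectic case. By \cite[Proposition~3.1]{glt2},
  \[ |\omega|^2 = |\omega^*|^2 = \tau, \qquad \omega^2 = (\omega^*)^2, \qquad \{\omega^2, \omega\omega^*\} = \{\tau, \zeta\}, \]
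so $\zeta\omega = \tau\omega^*$ and $\zeta\omega^* = \tau\omega$. Hence products of standard characters are standard, and a standard character of size $m$ satisfies
\begin{equation}
  \label{eq:modulus}
  |\hat\Xi(h)| = Q^{-m\rk(h-1)/2}.
\end{equation}
Every constituent of $\eta\tau^j$ is new in $\eta\tau^i$ for some $i \leq j$, which gives the following.

\begin{corollary}
  \label{cor:new}
  For $n$ large in terms of $C$, each irreducible character of $G_0$ of degree at most $Q^{Cn}$ is new in a standard character whose size is bounded in terms of $C$.
\end{corollary}

We next describe the modules affording standard characters. Let $x \mapsto \bar x$ be the involution of $F$ in the unitary case and the identity otherwise. Sesquilinear forms are linear in the first variable. Thus $B(w,v) = \varsigma\overline{B(v,w)}$, where $\varsigma = -1$ in the symplectic case and $\varsigma = 1$ otherwise. Put $e(x) \coloneqq \exp(2\pi i \Tr_{F/\bF_p}(x)/p)$, so that $e(\bar x) = e(x)$. Given a sesquilinear form $b$ on an $F$-space $M$, set
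  \[ \langle v,w \rangle_b \coloneqq e\big((B \otimes b)(v,w)\big) \quad (v,w \in V \otimes M), \qquad b^\dagger(\alpha,\beta) \coloneqq \varsigma\overline{b(\beta,\alpha)}. \]
Then $\langle w,v \rangle_b = \langle v,w \rangle_{b^\dagger}$. The group $I$ acts on $V \otimes M$ through the first factor.

\begin{definition}
  A \textit{Heisenberg module of size $m$} is a unitary $I$-module $\cH$ of dimension $Q^{mn/2}$ with the following data: an $m$-dimensional $F$-space $M$, a sesquilinear form $b$ on $M$ with $b - b^\dagger$ non-degenerate, and unitary operators $\pi(v)$ on $\cH$ for $v \in V \otimes M$ such that
    \[ \pi(v)\pi(w) = \langle v,w \rangle_b\,\pi(v+w), \qquad h\pi(v)h^{-1} = \pi(hv) \quad (h \in I). \]
\end{definition}

These operators satisfy
\begin{equation}
  \label{eq:comm}
  \pi(v)\pi(w) = \langle v,w \rangle_{b - b^\dagger}\,\pi(w)\pi(v).
\end{equation}
It follows that $\tr\pi(v) = 0$ for $v \neq 0$. The $\pi(v)$ are therefore pairwise orthogonal, and by counting they form a basis of $\End(\cH)$.

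\begin{lemma}
  \label{lem:models}
  Every standard character of size $m$ is afforded by a Heisenberg module of size $m$.
\end{lemma}
\begin{proof}
  A tensor product of Heisenberg modules is a Heisenberg module, and the trivial module has size $0$. For $\tau$, take $M = F^2$ and
    \[ (\pi(v_1,v_2)f)(x) \coloneqq e(B(x,v_2))f(x+v_1) \qquad (f \in \bC[V]), \]
  so that $\langle v,w \rangle_b = e(B(v_1,w_2))$.

  The other cases restate the construction in \cite{gerardin}, where an irreducible representation of a Heisenberg group is extended to its semidirect product with $I$. For $\omega$ and $\omega^*$ this gives $M = F$ and $\langle v,w \rangle_b = e(cB(v,w)/2)$ with $c \neq 0$.

  In the unitary case the Heisenberg group consists of the pairs $(v,x) \in V \times F$ with $x + \bar x = B(v,v)$, multiplied by $(v,x)(w,y) = (v+w, x+y+B(v,w))$. Its center acts by $e(cx)$ for some $c \neq \bar c$. Choose $\gamma$ with $\gamma + \bar\gamma = 1$, and let $\pi(v)$ be the action of $(v, \gamma B(v,v))$. Then $\pi(v)\pi(w) = e(b_0B(v,w))\pi(v+w)$, where $b_0 = (c - \bar c)\bar\gamma$ and $b_0 - \bar b_0 = c - \bar c \neq 0$.

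  Finally, the symplectic $\zeta$ is the restriction of the unitary $\zeta$ for $V \otimes \bF_{q^2}$ with the Hermitian form $(v \otimes x, w \otimes y) \mapsto c'B(v,w)xy^q$, where $(c')^q = -c' \neq 0$. Take $M = \bF_{q^2}$ and $b(x,y) = \Tr_{\bF_{q^2}/\bF_q}(b_0c'xy^q)$. The operators $\pi(v)$ are unchanged, so the pairing in \eqref{eq:comm} is still non-degenerate.
\end{proof}

\section{The Main Term of the Character Formula}
\label{sec:formula}

To use \eqref{eq:formula} we must know how many elements of $A$ have a given support. Below, $\varepsilon_n$ denotes various quantities which depend only on $n$ and tend to $0$.

\begin{lemma}
  \label{lem:count}
  Let $g \in I$ and $R \coloneqq F[g]$, and let $N(s)$ be the number of $h \in R \cap I$ with $\supp(h) \leq s$. Then
  \begin{enumerate}[(i)]
    \item $N(s) \leq Q^{2s+2}$ for all $s \geq 0$;
    \item $N(s) \leq Q^{s/2 + \varepsilon_n n}$ if $s < 2n/3$ or $s = n$.
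  \end{enumerate}
\end{lemma}
\begin{proof}
  The $d$-dimensional ideals of $R$ correspond to the monic divisors of degree $d$ of the minimal polynomial of $g$, so there are at most $Q^d$ of them. The $R$-module $V$ contains a copy of $R$, so $\dim yR \leq \rk y$ for $y \in R$. The same inequality holds after extending scalars.

  If $s \geq n/2$, then (i) follows from $|R| \leq Q^n$. If $\rk(h - \lambda) \leq s < n/2$, then $\lambda$ is unique and so lies in $F$, and $h - \lambda$ lies in an ideal of dimension at most $s$. Hence $N(s) \leq Q\sum_{d \leq s} Q^{2d} \leq Q^{2s+2}$.

  For (ii), let $F_2$ be the quadratic extension of $F$, and let $\Delta$ be the largest number of monic divisors of a non-zero polynomial of degree at most $n$ over $F_2$. Fix $\delta > 0$. If $Q \geq 2^{1/\delta}$, then $\Delta \leq 2^n \leq Q^{\delta n}$. Otherwise the number $c$ of monic irreducibles of degree at most $1/\delta$ is bounded in terms of $\delta$, and $\Delta \leq (n+1)^c 2^{\delta n}$. Thus $\Delta \leq Q^{\varepsilon_n n}$. We claim that every ideal $J$ of $R$ satisfies
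  \begin{equation}
    \label{eq:ideal}
    |I \cap (1+J)| \leq \Delta\, Q^6\, |J|^{1/2}.
  \end{equation}

  Taking adjoints gives an involution $*$ of $R$ with $g^* = g^{-1}$, and isometries satisfy $hh^* = 1$. Since then $(h-1)^* = -h^{-1}(h-1)$, we may replace $J$ by $J \cap J^*$. Write $R$ as a product of $*$-stable rings $R_i$, each of which is local or is a product of two local rings exchanged by $*$, and write $J = \prod J_i$. There are at most $\log_2\Delta$ factors. We bound the order of each group $\Gamma_i \coloneqq \{h \in 1 + J_i : hh^* = 1\}$.

  If $R_i$ is not local, one component of $h$ determines the other, so $|\Gamma_i| \leq |J_i|^{1/2}$. Otherwise let $\fm$ be the maximal ideal and $E$ the residue field. Then $J_i$ is a power of $\fm$, and we filter $\Gamma_i$ by the groups $1 + \fm^k$. If $1 + y \in \Gamma_i$ with $y \in \fm^k$ and $k \geq 1$, then
  \begin{equation}
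    \label{eq:layer}
    y + y^* = -yy^* \in \fm^{2k}.
  \end{equation}
  Suppose $*$ is non-trivial on $E$. Then $\Gamma_i$ has at most $|E|^{1/2}+1$ residues. Also $*$ is semilinear on the $E$-line $\fm^k/\fm^{k+1}$, so \eqref{eq:layer} leaves at most $|E|^{1/2}$ choices in each layer. Hence $|\Gamma_i| \leq 2|J_i|^{1/2}$.

  Suppose $*$ is trivial on $E$. Then $B$ is bilinear and $g \equiv \pm 1$ mod $\fm$, which happens for at most two $i$. We have $R_i = F[x]/(x^l)$ with $x = \pm g - 1$ and $x^* = -x/(1+x)$. Let $y$ have lowest term $cx^k$, where $c \neq 0$ and $2 \leq k \leq l-2$. For odd $p$, the coefficient of $x^k$ in $y + y^*$ is $(1+(-1)^k)c$, so $k$ is odd by \eqref{eq:layer}. For $p = 2$, the coefficient of $x^{k+1}$ is $kc$, so $k$ is even. Apart from $k = 1$ and $k = l-1$, only layers of one parity contribute, and there are at most two residues. Hence $|\Gamma_i| \leq 2Q^3|J_i|^{1/2}$. This proves \eqref{eq:ideal}, and $J = R$ gives the case $s = n$.

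  Now let $\rk(h - \lambda) \leq s < 2n/3$. The eigenspace of $\lambda$ has dimension greater than $n/3$, so $\lambda$ has at most two Galois conjugates and lies in $F_2$. The ideal $J'$ of $R \otimes F_2$ generated by $h - \lambda$ has $F_2$-dimension at most $s$. There are at most $Q^2\Delta$ pairs $(\lambda, J')$. If $h$ and $h'$ give the same pair, then $h'h^{-1} - 1$ lies in $J' \cap R$, an ideal of $R$ of $F$-dimension at most $s$. By \eqref{eq:ideal}, $N(s) \leq \Delta^2 Q^{s/2+8}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
  Put $y \coloneqq \chi(1)^{-\sigma/n} \leq Q^{-8}$. Non-central elements have positive support. By Theorem \ref{thm:lt} and Lemma \ref{lem:count}(i), the sum in \eqref{eq:formula} has modulus at most $\sum_{s \geq 1} Q^{2s+2}y^s \leq 2Q^4y \leq 1/8$.
\end{proof}

For a character $\Xi$ and a linear character $\theta$ of an abelian group $A$, define
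  \[ \Sigma_\Xi(\theta) \coloneqq \sum_{h \in A} \hat\Xi(h)\overline{\theta(h)} = \frac{|A|\,\langle \Xi|_A, \theta \rangle}{\Xi(1)} \geq 0. \]
For characters of small degree, this number takes the place of the term $1$ in \eqref{eq:formula}.

\begin{proposition}
  \label{prop:compare}
  Let $n$ be large in terms of $m \geq 2$. Let $\chi$ be new in a standard character $\Xi$ of size $m$, and extend it to $I$ by Theorem \ref{thm:estimate}. Suppose $Z \leq A \leq F[g] \cap I$ for some $g \in I$, and let $\theta$ be a linear character of $A$ agreeing with $\hat\chi$ on $Z$. Then
    \[ \left| |A:Z|\,\frac{a_{\chi,\theta}}{\chi(1)} - \Sigma_\Xi(\theta) \right| \leq Q^{-n/(6m+24)}. \]
\end{proposition}
\begin{proof}
  Put $\delta \coloneqq 1/(2m+8) \leq 1/12$ and $S \coloneqq \{h \in A : \rk(h-1) \leq \delta n\}$. If an isometry has a $\lambda$-eigenspace of dimension greater than $n/2$, then $\lambda \in F$, and $B$ does not vanish on that eigenspace, so $\lambda \in Z$. Hence the elements of $A$ of support at most $\delta n$ form the disjoint union $ZS$ of the sets $zS$ for $z \in Z$. By Lemma \ref{lem:count}(i), $|ZS| \leq Q^{2\delta n+2}$.

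  The function $\hat\chi\bar\theta$ is constant on cosets of $Z$, and its sum over $A/Z$ is $|A:Z|a_{\chi,\theta}/\chi(1)$. The difference to be estimated is therefore at most
    \[ \sum_{h \in S} |\hat\chi(h) - \hat\Xi(h)| + \sum_{h \in ZS \setminus S} |\hat\Xi(h)| + \sum_{h \in A \setminus ZS} \big(|\hat\chi(h)| + |\hat\Xi(h)|\big). \]
  By \eqref{eq:approx}, the first sum is at most $Q^{2\delta n + 2 + K - (1-m\delta)n/2} = Q^{K+2-n/4}$. In the second sum $\rk(h-1) \geq (1-\delta)n$, so by \eqref{eq:modulus} it is at most $Q^{2-(1-3\delta)n} \leq Q^{2-3n/4}$.

  In the third sum, an element of support $s$ contributes at most $(Q^K+1)Q^{-s}$, by \eqref{eq:upper} and \eqref{eq:modulus}. By Lemma \ref{lem:count}(ii), the elements with $\delta n < s < 2n/3$ contribute at most $(Q^K+1)Q^{-\delta n/2 + \varepsilon_n n}$ in total, and those with $s \geq 2n/3$ at most $(Q^K+1)Q^{-n/6 + \varepsilon_n n}$. For large $n$ the three sums add up to at most $Q^{-\delta n/3}$.
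\end{proof}

\section{Proof of the Main Results}
\label{sec:proofs}

We first bound the main term from below when $\Xi$ has a factor $\tau$, and show that spin groups add no characters of small degree. This yields Theorem \ref{thm:mult}. We then find the zeros of $\Sigma_\zeta$ for symplectic groups, which completes Theorem \ref{thm:main}.

\begin{lemma}
  \label{lem:tau}
  Let $g \in I$ and $A \leq F[g] \cap I$. For every character $\Xi$ and every linear character $\theta$ of $A$, we have $\Sigma_{\tau\Xi}(\theta) \geq 1/(4n^2)$.
\end{lemma}
\begin{proof}
  Let $\prod_f f^{k_f}$ be the minimal polynomial of $g$, factored into irreducibles. A vector has zero annihilator in $F[g]$ exactly when, for each $f$, its $f$-primary component is not killed by $f(g)^{k_f-1}$. The $f$-primary vectors which are killed form a proper submodule, of codimension at least $\deg f$. There are at most $Q^d/d$ monic irreducibles of degree $d$, and $1 - x \geq 4^{-x}$ for $0 \leq x \leq 1/2$. So the proportion of vectors with zero annihilator is at least
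    \[ \prod_f (1 - Q^{-\deg f}) \geq 4^{-(1 + 1/2 + \cdots + 1/n)} \geq \frac{1}{4n^2}. \]
  The group $A$ permutes these vectors freely. Thus $\tau|_A$ contains at least $\tau(1)/(4n^2|A|)$ copies of the regular character, and $\tau\Xi$ contains $\Xi(1)$ times as many.
\end{proof}

\begin{lemma}
  \label{lem:spin}
  Let $q$ be odd and $n$ large in terms of $C$. Every irreducible character $\chi$ of $\Spin(V)$ with $\chi(1) \leq q^{Cn}$ factors through $\Omega(V)$.
\end{lemma}
\begin{proof}
  Suppose not, so that the element $-1$ of the Clifford algebra acts as $-1$. Choose pairwise orthogonal vectors $v_1, \ldots, v_5$ of norm $1$. Conjugation by $v_1v_5$ sends $h \coloneqq v_1v_2v_3v_4$ to $-h$, so $\chi(h) = 0$.

  On the other hand, $\chi\bar\chi$ is a character of $\Omega(V)$ of degree at most $q^{2Cn}$. By Corollary \ref{cor:new}, each of its irreducible constituents $\psi$ is new in some $\tau^j$ with $j$ bounded. On $V$ we have $\rk(h-1) = 4$, so \eqref{eq:approx} gives $|\hat\psi(h) - q^{-4j}| \leq q^{K+4j-n/2}$. For large $n$, every $\psi(h)$ then has positive real part, contradicting $|\chi(h)|^2 = 0$.
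\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
  By Theorem \ref{thm:dist} we may assume $\chi(1) < Q^{8n/\sigma}$. By Lemma \ref{lem:spin} we may then assume $G = G_0$. Corollary \ref{cor:new} shows that $\chi$ is new in some $\Xi = \eta\tau^j$ whose size $m$ is bounded by an absolute constant. The hypothesis on $\chi$ forces $j \geq 1$, so $m \geq 2$.

  Extend $\chi$ to $I$ by Theorem \ref{thm:estimate}. Since $A \cap Z = Z(G)$, the character $\theta$ has a unique extension to $AZ$ agreeing with $\hat\chi$ on $Z$. Its multiplicity in $\chi$ is still $a_{\chi,\theta}$, and $|AZ:Z| = |A:Z(G)|$. Proposition \ref{prop:compare} and Lemma \ref{lem:tau}, applied to $AZ$, give
    \[ |A:Z(G)|\,\frac{a_{\chi,\theta}}{\chi(1)} \geq \frac{1}{4n^2} - 2^{-n/(6m+24)} \geq \frac{1}{5n^2} \]
  for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
  Take $G = \Omega(V)$. The centralizer of $g$ is the polynomial subgroup $A = F[g] \cap G$, and the centralizer of its image in $\mathrm{P}\Omega(V)$ is $A/Z(G)$. The only basic character is trivial. Now apply Theorem \ref{thm:mult} with $\theta = 1$ and use Frobenius reciprocity.
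\end{proof}

\begin{proposition}
  \label{prop:zeta}
  Let $g \in \Sp(V)$ with $n > 4$, and let $\theta$ be a linear character of $A \coloneqq \langle g \rangle Z$. If $g$ is exceptional and $\theta(w_g) = -1$, then $\Sigma_\zeta(\theta) = 0$. In all other cases $\Sigma_\zeta(\theta) \geq 1/(12n^2q^6)$.
\end{proposition}
\begin{proof}
  Write $V = V_+ \perp V_- \perp V_0$, where $V_\pm$ is the generalized $(\pm1)$-eigenspace of $g$. We omit $V_-$ if $p = 2$, and we omit zero summands. Let $A_i$ be the image of $A$ in $\Sp(V_i)$, so that $A \leq \prod A_i$, and let $\Sigma_i \geq 0$ be the function $\Sigma_\zeta$ formed for $A_i$ and $V_i$. Since $\hat\zeta$ is multiplicative over orthogonal sums,
  \begin{equation}
    \label{eq:average}
    \Sigma_\zeta(\theta) = \text{the average of $\textstyle\prod_i \Sigma_i(\theta_i)$ over the extensions $(\theta_i)$ of $\theta$ to $\textstyle\prod_i A_i$}.
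  \end{equation}

  Consider $V_0$ first. The fixed space of any $h \in A_0$ is $g$-stable, so it splits along the primary decomposition of $g$. A self-reciprocal irreducible polynomial other than $x \pm 1$ has even degree. The other primary components come in dual pairs, on which $h$ has fixed spaces of equal dimension. Hence $\rk(h-1)$ is even and $\zeta = \tau$ on $A_0$. By Lemma \ref{lem:tau}, $\Sigma_0 \geq 1/(4n^2)$.

  Now let $i = \pm$ and $d \coloneqq \dim V_i$, an even number. Then $A_i = Z \times \langle u \rangle$, where $u = \pm g|_{V_i}$ is unipotent, say of order $p^a$. Call $V_i$ \textit{bad} if $q = p$ is odd and $u$ is as in Definition \ref{def:exceptional}. We claim that $\Sigma_i \geq q^{-3}$ if $V_i$ is not bad. It suffices to show
    \[ X \coloneqq \sum_{1 \neq h \in A_i} q^{-\rk(h-1)} \leq 1 - q^{-3}. \]
  A unipotent element $h$ of order $p^k > 1$ has a Jordan block of size greater than $p^{k-1}$, so $\rk(h-1) \geq p^{k-1}$. For odd $p$, the other $p^a$ elements of $A_i$ have $\rk(h-1) = d$. Therefore
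  \begin{equation}
    \label{eq:X}
    X \leq \sum_{k=1}^a (p-1)p^{k-1}q^{-p^{k-1}} + p^aq^{-d}.
  \end{equation}
  If $a = 0$, this is at most $q^{-2}$. For $a \geq 1$ there are three cases.
  \begin{enumerate}[(i)]
    \item Let $q \geq p^2$. Since $p^{k-1} \geq k$ and $d \geq a+1$, \eqref{eq:X} gives $X \leq p^{-1} + p^{-2} \leq 3/4$.
    \item Let $q = 2$, so $A_i = \langle u \rangle$. If $a = 1$, then $X \leq 1/2$. Suppose $a \geq 2$. In a symplectic group, unipotent Jordan blocks of each odd size occur in pairs. Hence an element $h$ of order $2^k \geq 4$ has $\rk(h-1) \geq 2^{k-1}+1$. An element of order $4$ has a block of size $4$ or two of size $3$, so its square $h$ has $\rk(h-1) \geq 2$. Thus $X \leq \frac14 + \sum_{k \geq 2} 2^{k-2-2^{k-1}} < \frac34$.
    \item Let $q = p$ be odd. Since $d$ is even, $d > p^{a-1}$, and $V_i$ is not bad, we have $d \geq a+3$. The terms of \eqref{eq:X} with $k \geq 2$ add up to less than $1/4$ if $p = 3$, and to less than $2p^{-3}$ if $p \geq 5$. So $X \leq \frac23 + \frac14 + \frac1{27} < \frac{26}{27}$ if $p = 3$, and $X \leq 1 - p^{-1} + 3p^{-3} < 1 - p^{-3}$ if $p \geq 5$.
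  \end{enumerate}
  This proves the claim.

  If $V_i$ is bad, we evaluate $\Sigma_i$ directly. For a block of size $2$, the non-trivial powers of $u$ have $\hat\zeta = -1/p$. For a block of size $4$, the powers of order $3$ and $9$ have $\hat\zeta = -1/3$ and $-1/27$. In both cases $\hat\zeta = p^{-d}$ on $-\langle u \rangle$. The resulting values of $\Sigma_i(\theta_i)$ are as follows.
  \begin{center}
    \begin{tabular}{l|c|c|c}
      order of $\theta_i(u)$ & $1$ & $p$ & $p^2$ \\
      \hline
      size $2$ & $(1 + \theta_i(-1))/p$ & $1 + 1/p$ & \\
      size $4$, $p = 3$ & $(1 + \theta_i(-1))/9$ & $4/9$ & $4/3$
    \end{tabular}
  \end{center}
  Here $A_i = \langle -u \rangle$. We see that $\Sigma_i(\theta_i) = 0$ for the one character with $\theta_i(-u) = -1$, and $\Sigma_i(\theta_i) \geq q^{-3}$ for all others.

  So every non-zero term in \eqref{eq:average} is at least $1/(4n^2q^6)$, and it remains to count the zero terms. Regard $A_i$ as a subgroup of $\prod A_i$. As the extension of $\theta$ varies, $\theta_i$ is uniformly distributed on a set of $|A_i : A \cap A_i|$ characters. Let $V_i$ be bad and write $\pm g = u \oplus t$. If $t$ is not semisimple, the unipotent elements of $A \cap A_i$ lie in $\langle u^p \rangle$, so the index is divisible by $p$. If $t$ is semisimple, then $u \oplus 1 \in A$, and $(-1) \oplus 1 \in A$ exactly when $-1$ is a power of $t$. Thus the index is $1$ exactly when $u \oplus t$ is as in Definition \ref{def:exceptional}.

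  If both $V_+$ and $V_-$ are bad, both indices are at least $3$, so at least a third of the terms in \eqref{eq:average} are non-zero. If just one is bad and its index exceeds $1$, at least half are non-zero. If just one is bad and its index is $1$, then $g$ is exceptional and $\theta_i(-u) = \theta(w_g)$ for every extension. All the terms then vanish if $\theta(w_g) = -1$, and none vanish otherwise. If neither is bad, no term vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Take $A = \langle g \rangle Z(G)$. By Theorem \ref{thm:mult} we may assume that $\chi$ occurs in a basic character. Since $\Phi$ is neither trivial nor a Weil representation, $G = I = \Sp(V)$ and $\chi$ occurs in $\zeta$. Thus $\chi$ is new in $\zeta$, which has size $2$.

  Let $\theta$ be admissible. If $g$ is exceptional and $\theta(w_g) = -1$, then $\theta$ does not occur in $\zeta$ by Proposition \ref{prop:zeta}, so $a_{\chi,\theta} = 0$. Otherwise Propositions \ref{prop:compare} and \ref{prop:zeta} give
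    \[ o(g)\,\frac{a_{\chi,\theta}}{\chi(1)} \geq \frac{1}{12n^2q^6} - q^{-n/36} > 0 \]
  for large $n$. Finally, $\langle w_g \rangle \cap Z = 1$ for exceptional $g$, so exactly $o(g)/|w_g|$ admissible characters send $w_g$ to $-1$.
\end{proof}

\section{Proof of the Character Estimate}
\label{sec:estimate}

Fix a Heisenberg module $\cH$ of size $m$, and let $n$ be large in terms of $m$. In this section $K$ denotes constants depending only on $m$, not always the same. Let $\mathcal{U}$ be the group of unitary operators $U \in \End_I(\cH)$ for which there is some $\bar U \in \GL(M)$ with
  \[ U\pi(v)U^{-1} \in \bC\,\pi\big((1 \otimes \bar U)v\big) \qquad \text{for all } v \in V \otimes M. \]
We will write the projection onto a new constituent as a combination of elements of $\mathcal{U}$, and then take traces.

\begin{lemma}
  \label{lem:commutant}
  We have $\End_{G_0}(\cH) = \End_I(\cH)$. This algebra has dimension at most $Q^K$. It is spanned by $\mathcal{U}$ together with operators whose images lie in submodules $\cH'$ satisfying $\cH \cong \bC[V] \otimes \cH'$.
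\end{lemma}
\begin{proof}
  The basis $\pi(v)$ identifies $\End(\cH)$ with the permutation module on $V \otimes M$. Each $v$ lies in $V \otimes W$ for a unique smallest subspace $W \leq M$. In a fixed basis of $W$, it is then a tuple $(v_1, \ldots, v_d)$ of independent vectors. By Witt's theorem, its $I$-orbit is determined by $W$, the numbers $B(v_i,v_k)$ and, in the orthogonal case, the values $\kappa(v_i)$ of the quadratic form. So there are at most $Q^K$ orbits. The stabilizer of $v$ contains the isometry group of a non-degenerate subspace of dimension at least $n - 2m$, which maps onto $I/G_0$. Hence $I$ and $G_0$ have the same orbits. This proves the first two statements.

  Expand functions of the orbit data in additive characters, and induct on $\dim W$. We find that $\End_I(\cH)$ is spanned by the non-zero operators
    \[ T = \sum_{v \in V \otimes W} \xi(v)\pi(v), \qquad \xi(v) = e\Big(\sum_{i,k} c_{ik}B(v_i,v_k) + \sum_i c_i\kappa(v_i)\Big), \]
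  where $c_{ik}, c_i \in F$ and the last sum is present only in the orthogonal case. Polarizing gives $\xi(v+w) = \xi(v)\xi(w)\langle v,w \rangle_a$ for some sesquilinear form $a$ on $W$. Define
    \[ L \coloneqq \{(\alpha,\beta) \in M^2 : \alpha - \beta \in W,\ b^\dagger(\mu,\alpha) = a(\mu,\alpha-\beta) + b(\mu,\beta) \text{ for all } \mu \in W\}. \]
  It is cut out of a space of dimension $m + \dim W$ by $\dim W$ linear conditions, so $\dim L \geq m$.

  Let $(x,y) \in V \otimes L$ and $w \coloneqq x - y \in V \otimes W$. Replacing $v$ by $v+w$ in the second sum below, we compute
  \begin{align*}
    \pi(x)T &= \sum_{v \in V \otimes W} \xi(v)\langle v,x \rangle_{b^\dagger}\,\pi(v+x), \\
    T\pi(y) &= \xi(w)\langle w,y \rangle_b \sum_{v \in V \otimes W} \xi(v)\langle v,w \rangle_a \langle v,y \rangle_b\,\pi(v+x).
  \end{align*}
  By the definition of $L$ the two sums agree. Hence
  \begin{equation}
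    \label{eq:intertwine}
    \pi(x)T = c\,T\pi(y) \quad \text{for some $c = c(x,y)$ with } |c| = 1.
  \end{equation}

  Suppose first that $L$ contains no pair $(\alpha,0)$ with $\alpha \neq 0$. Then $L = \{(\bar U\beta,\beta) : \beta \in M\}$ for a linear map $\bar U$. By \eqref{eq:intertwine}, $T^*T$ commutes with every $\pi(y)$, so it is a scalar. Thus $T$ is a multiple of a unitary $U$, and $U\pi(y)U^{-1}$ is a multiple of $\pi((1 \otimes \bar U)y)$. The map $\bar U$ is injective because $\pi(y)$ is not a scalar for $y \neq 0$. So $U \in \mathcal{U}$.

  Suppose instead that $(\alpha,0) \in L$ with $\alpha \neq 0$. Then $\pi(z \otimes \alpha)T = \lambda(z)T$ for all $z \in V$, where the function $\lambda$ is $I$-invariant because $T$ is. The operators $\lambda(z)^{-1}\pi(z \otimes \alpha)$ multiply correctly up to scalars and fix the non-zero image of $T$. They therefore form a representation of the additive group $V$. Its fixed space $\cH'$ is an $I$-submodule containing the image of $T$.

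  Choose $\alpha'$ with $(b - b^\dagger)(\alpha,\alpha') = 1$. By \eqref{eq:comm}, for each $z' \in V$ the operator $\pi(z' \otimes \alpha')$ carries $\cH'$ onto the eigenspace of the character $z \mapsto e(B(z,z'))$. Each character of $V$ arises from exactly one $z'$. Hence $z' \otimes f \mapsto \pi(z' \otimes \alpha')f$ defines an $I$-isomorphism $\bC[V] \otimes \cH' \to \cH$.
\end{proof}

The next lemma uses Howe's way of finding the modulus of the Weil character \cite{howe}. Put $D \coloneqq \dim\cH = Q^{mn/2}$.

\begin{lemma}
  \label{lem:trace}
  The kernel of the homomorphism $U \mapsto \bar U$ consists of scalars. For $h \in I$ and $U \in \mathcal{U}$,
    \[ |\tr(hU)| \leq DQ^{-m\supp(h)/2}. \]
  If $\bar U \neq 1$, then also $|\tr(hU)| \leq DQ^{-(n - m\rk(h-1))/2}$.
\end{lemma}
\begin{proof}
  If $\bar U = 1$, then $U\pi(v)U^{-1} = c(v)\pi(v)$ for an $I$-invariant character $c$ of $V \otimes M$. The elements $hv - v$ generate this group, so $c = 1$ and $U$ is a scalar.

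  Conjugation by $hU$ has trace $|\tr(hU)|^2$ on $\End(\cH)$. In the basis $\pi(v)$ it is a monomial matrix with non-zero entries of modulus $1$. Hence
    \[ |\tr(hU)|^2 \leq |\ker(h \otimes \bar U - 1)| = D^2Q^{-\rk(h \otimes \bar U - 1)}. \]
  Triangularizing $\bar U$ over $\overline F$ makes $h \otimes \bar U - 1$ block triangular, with $m$ diagonal blocks $\mu h - 1$ where $\mu \neq 0$. So its rank is at least $m\supp(h)$. If $\bar U \neq 1$, the identity
    \[ h \otimes \bar U - 1 = 1 \otimes (\bar U - 1) + (h-1) \otimes \bar U \]
  shows that its rank is also at least $n - m\rk(h-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
  By Lemma \ref{lem:models}, we may take $\cH$ to afford $\Xi = \eta\tau^j$. We use induction on $j$. Since $\End_{G_0}(\cH) = \End_I(\cH)$, restriction is a bijection between the irreducible constituents of $\Xi$ on $I$ and on $G_0$. This provides the extension of $\chi$.

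  Write $\cH = \cH_{\mathrm{new}} \oplus \cH_{\mathrm{old}}$, where $\cH_{\mathrm{new}}$ is the sum of the isotypic components of the new characters. Thus $\cH_{\mathrm{old}} = 0$ if $j = 0$. A submodule $\cH'$ as in Lemma \ref{lem:commutant} has character $\Xi/\tau$. If $j \geq 1$, it therefore lies in $\cH_{\mathrm{old}}$. If $j = 0$, no such submodule exists. Indeed, $\eta/\tau$ has degree less than $1$ unless $\eta$ is the symplectic $\zeta$, and then it would be a non-trivial linear character of the perfect group $\Sp(V)$. In either case, every element of $\End_I(\cH)$ agrees on $\cH_{\mathrm{new}}$ with a linear combination of elements of $\mathcal{U}$.

  Fix $h \in I$, and put $s \coloneqq \supp(h)$ and $r \coloneqq \rk(h-1)$. The module $\cH_{\mathrm{old}}$ has at most $Q^K$ irreducible summands. The character $\psi$ of each is new in some $\eta\tau^i$ of size $m' \leq m-2$. So $|\psi(h)| \leq \psi(1) \leq DQ^{-n}$, and by induction
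    \[ |\psi(h)| \leq Q^{K + m'(n-s)/2} \leq DQ^{K - ms/2}. \]
  An element $U \in \mathcal{U}$ acts unitarily on the multiplicity spaces. Hence the trace of $hU$ on $\cH_{\mathrm{old}}$ has modulus at most $Q^K\max_\psi|\psi(h)|$. Writing $\tr'$ for the trace on $\cH_{\mathrm{new}}$, Lemma \ref{lem:trace} now gives
  \begin{align}
    |\tr'(hU)| &\leq DQ^{K - ms/2}, \label{eq:t1} \\
    |\tr'(hU)| &\leq DQ^{K - (n-mr)/2} \quad \text{if } \bar U \neq 1, \label{eq:t2} \\
    |\tr'(h) - \Xi(h)| &\leq DQ^{K-n}. \label{eq:t3}
  \end{align}

  Let $U_1 = 1, U_2, \ldots, U_N$ represent $\mathcal{U}$ modulo scalars. By Lemma \ref{lem:trace} the $\bar U_i$ are distinct, so $N \leq Q^{m^2}$. Let $P$ be the orthogonal projection onto one irreducible submodule affording $\chi$, and write $P = \sum_i c_iU_i$ on $\cH_{\mathrm{new}}$. By \eqref{eq:t2} and \eqref{eq:t3} with $h = 1$, the Gram matrix $(\tr'(U_k^{-1}U_i)/D)_{i,k}$ differs from the identity by at most $Q^{K-n/2}$ in each entry. For large $n$, therefore,
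    \[ D \geq \chi(1) = \tr'(P^*P) \geq \frac{D}{2}\sum_i |c_i|^2. \]
  In particular $|c_i| \leq 2$. The operator norm of $P$ is $1$, so $\sum_i|c_i| \geq 1$ and $\sum_i|c_i|^2 \geq 1/N$. This gives $\chi(1) \geq D/(2N) \geq Q^{-K}D$.

  Since $\chi(h) = \sum_i c_i\tr'(hU_i)$, the bound \eqref{eq:upper} now follows from \eqref{eq:t1}. From \eqref{eq:t2} and \eqref{eq:t3}, applied to $h$ and to $1$, we get
    \[ |\chi(h) - c_1\Xi(h)| \leq DQ^{K-(n-mr)/2}, \qquad |\chi(1) - c_1D| \leq DQ^{K-n/2}. \]
  As $|\hat\Xi(h)| \leq 1$, it follows that $|\chi(h) - \chi(1)\hat\Xi(h)| \leq DQ^{K-(n-mr)/2}$. Dividing by $\chi(1)$ proves \eqref{eq:approx}.
\end{proof}

\section{Weil Representations and Small Rank}
\label{sec:weil}

The Weil representations do have to be excluded from Theorem \ref{thm:main}. For odd $q$, let $g = t \oplus 1$ with $t \in \Sp_2(q)$ of order $q+1$. The restrictions of $\omega$ and $\omega^*$ to $\Sp_2(q)$ are multiples of characters of degree $q$, so $\deg\Phi(g) \leq q < o(g)$ for every Weil representation $\Phi$. When $\gcd(n,q+1) = 1$, the same happens in $\SU_n(q)$ for a scalar multiple of a pseudo-reflection of order $q+1$.

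No estimates are needed for these representations. They are the eigenspaces of $Z$ on the module affording $\eta = \zeta$, $\omega$ or $\omega^*$. So for $A = \langle g \rangle Z$ and $\theta$ agreeing with $\hat\chi$ on $Z$, we have exactly
  \[ a_{\chi,\theta} = \frac{1}{|A|}\sum_{h \in A} \eta(h)\overline{\theta(h)}, \]
and $\eta$ is known in closed form \cite{gerardin, thomas}. We have not tabulated the zeros of this sum.

The value of $n_0$ given by our argument depends on the constant $\sigma$ in Theorem \ref{thm:lt} and would be very large. By contrast, the sporadic shapes in Theorem \ref{thm:swanson} all have $n \leq 6$.

\begin{question}
  What is the least $n_0$ for which Theorem \ref{thm:main} holds? Is there a similar theorem for irreducible representations in positive characteristic different from $p$?
\end{question}

\end{document}
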